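\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\real}{\mathbb R}
\newcommand{\comp}{\mathbb C}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Nsf}{\mathsf N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}
\title[Symmetric L\'evy Processes and Metrics]{Every bounded symmetric L\'evy density is Gaussian in a metric}
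\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_t$ be a bounded transition density of a symmetric L\'evy process in $\rn$. We prove that
$$
  \delta_t(x,y)=\sqrt{\ln p_t(0)-\ln p_t(x-y)}
$$
is a metric. This establishes, in every dimension and without further assumptions, the representation $p_t(x)=p_t(0)e^{-\delta_t^2(x,0)}$ conjectured by Jacob, Knopova, Landwehr and Schilling. We characterize the processes for which $1/p_t(0)$ is comparable with the volume of the unit ball of $\delta_t$. For subordinate Cauchy processes the metric was known to be Hilbertian if $n\leq 3$; we show that this can fail for every $n\geq 4$. For processes of type $G$, among them all symmetric stable processes, we realize $\delta_t$ as the distance in a quotient of a Hilbert space by a subgroup.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

An example shows what is at stake. Add to a one-dimensional Brownian motion independent jumps of size $\pm a$ which arrive at rate one. The transition density of the sum is
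$$
  p_t(x)=\frac{e^{-t}}{\sqrt{2\pi t}}\sum_{k\in\mathbb Z} I_k(t)\,e^{-(x-ka)^2/2t},
$$
where $I_k$ is the modified Bessel function. Put
\begin{equation}\label{delta}
  \delta_t(x,y):=\sqrt{\ln\frac{p_t(0)}{p_t(x-y)}}.
\end{equation}
Without the jumps this would be a multiple of $|x-y|$. With the jumps it is not even monotone in $|x-y|$: as $a\to\infty$, $\delta_t(a,0)$ stays bounded while $\delta_t(a/2,0)\to\infty$. Nor is $\delta_t^2(\cdot,0)$ negative definite, cf.\ \cite[Corollary 6.10]{JKLS}. The usual reasons for a triangle inequality are therefore absent. Nevertheless, $\delta_t$ is a metric.

We will show that this is a consequence of symmetry and infinite divisibility alone. Let $(X_t)_{t\geq0}$ be a symmetric L\'evy process in $\rn$ with characteristic exponent $\psi$ and densities $p_t$. Jacob, Knopova, Landwehr and Schilling proposed to describe $p_t$ by two metrics: $d_\psi(\xi,\eta)=\sqrt{\psi(\xi-\eta)}$ for the value at the origin, and a second one for the decay. The existence of the second metric was left as a conjecture.

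\begin{conjecture}[{\cite[Conjecture 1.1, Problem 5.2]{JKLS}}]\label{conj}
If $d_\psi$ is a metric generating the Euclidean topology and $e^{-t\psi}\in L^1(\rn)$, then $p_t(x)=p_t(0)e^{-\delta_t^2(x,0)}$ for a translation invariant metric $\delta_t$.
\end{conjecture}

Translation invariance is optional in \cite{JKLS}. We insist on it, so that $\delta_t$ must be given by \eqref{delta}. The main result of \cite{JKLS} in this direction, Theorem 7.1 and Remark 7.2, confirms the conjecture if $n\leq3$ and $\psi(\xi)=f(|\xi|)$ with a Bernstein function $f$. There, as in the other examples of that paper, $\delta_t^2(\cdot,0)$ is shown to be negative definite. This case was studied further by Bray and Jacob \cite{BJ} and by Evans and Jacob \cite{EJ}, who record the general case as open.

In Section \ref{metric} we prove Conjecture \ref{conj} in full. The only hypothesis of Theorem \ref{main} is that $p_t$ is bounded at the time $t$ under consideration, and without this the quotient $p_t(x)/p_t(0)$ has no meaning. The proof has two steps. The first is the inequality
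\begin{equation}\label{four}
  p_t(x)^2\,p_t(y)^2\leq p_t(0)^2\,p_t(x+y)\,p_t(x-y),
\end{equation}
which is one half of the parallelogram law for $\delta_t$. The second is a descent argument showing that, on any abelian group, this half implies the triangle inequality.

Section \ref{diag} concerns the value at the origin. We show that
$$
  p_t(x)\asymp\frac{1}{\lambda\big(B^{\delta_t}(0,1)\big)}\,e^{-\delta_t^2(x,0)}
$$
holds if, and only if, $d_\psi$ is volume doubling. In this case the one family $(\delta_t)_{t>0}$ governs both factors.

The last two sections ask how close $\delta_t$ is to a Hilbert space distance. In Section \ref{sub} we prove that the restriction $n\leq3$ in the theorem of \cite{JKLS} cannot be removed, although the metric exists for all $n$. In Section \ref{tori} we obtain a substitute for the Hilbert space picture which motivated the conjecture. For processes of type $G$ there are a Hilbert space $\Hh$, a closed subgroup $\Gamma$ and a homomorphism $J:\rn\to\Hh/\Gamma$ with $p_t(x)=p_t(0)e^{-\dist^2(Jx,0)}$. We do not know whether this stronger statement holds for all symmetric L\'evy processes.

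The closest earlier work on \eqref{four} comes from a different area. Regev and Stephens-Davidowitz \cite{RS} proved it for Gaussian sums over lattice cosets, by a rotation of two copies and the Cauchy--Schwarz inequality. Price \cite{Pr} transferred it to heat kernels of finite abelian Cayley graphs. Both papers deduce that the normalized kernel increases with time. Our proof of \eqref{four} follows the pattern of \cite{RS}, with Ginibre's duplication of variables \cite{Gi} in place of the lattice identity. The passage to the triangle inequality is not in these papers, and we have not found it elsewhere.

\begin{notation}
Lebesgue measure is denoted by $\lambda$, and $B^d(x,r)$ is the open ball for the metric $d$. We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants. Results of \cite{JKLS} are quoted with the numbers of the arXiv version.
\end{notation}

\section{Auxiliary results}\label{aux}

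\subsection*{Exponents and densities}
The exponent of a symmetric L\'evy process, defined by $\Ee e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$, has the form
\begin{equation}\label{LK}
  \psi(\xi)=\frac12\,\xi\cdot A\xi+\int_{y\neq0}\big(1-\cos(y\cdot\xi)\big)\,\nu(dy),
\end{equation}
where $A$ is positive semidefinite and $\int(1\wedge|y|^2)\,\nu(dy)<\infty$, see \cite{Sato}. As $e^{-t\psi}$ is positive, $X_t$ has a bounded density if, and only if, $e^{-t\psi}\in L^1(\rn)$. We then use the version
\begin{equation}\label{inv}
  p_t(x)=(2\pi)^{-n}\int_\rn e^{-ix\cdot\xi}\,e^{-t\psi(\xi)}\,d\xi.
\end{equation}
It is continuous, even and vanishes at infinity. For $x\neq0$ we have $\cos(x\cdot\xi)<1$ for almost all $\xi$, hence $p_t(x)<p_t(0)$.

\subsection*{Positive definite kernels}
A real symmetric kernel $k$ is \emph{positive definite} if all matrices $(k(\xi_i,\xi_j))_{i,j}$ are positive semidefinite. By Schur's product theorem, $e^k$ is then positive definite, too. If $k$ is also continuous and integrable on $\rn\times\rn$, approximation by Riemann sums shows that
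\begin{equation}\label{form}
  \langle u,v\rangle_k:=\iint k(\xi,\eta)\,u(\xi)\,v(\eta)\,d\xi\,d\eta
\end{equation}
is a positive semidefinite bilinear form on the bounded continuous real functions.

\subsection*{The class $\Nsf$}
Following \cite{JKLS}, we write $p_t\in\Nsf$ if $\delta_t^2(\cdot,0)$ is negative definite, that is, if $p_t/p_t(0)$ is an infinitely divisible characteristic function. By Schoenberg's theorem this means that $(\rn,\delta_t)$ embeds isometrically into a Hilbert space. If $g$ is a Bernstein function, then $g(|x|^2)$ is negative definite. A complete Bernstein function extends holomorphically to $\comp\setminus(-\infty,0]$. See \cite{SSV} for these facts.

\subsection*{Entropy and monotonicity}
Let $\pi$ be a strictly positive probability measure on $\Omega=\{0,1\}^N$, and put $\Ent(\sigma|\pi)=\sum_\omega\sigma(\omega)\ln(\sigma(\omega)/\pi(\omega))$. The \emph{Gibbs variational principle} states that for $Q:\Omega\to\real$
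\begin{equation}\label{gibbs}
  -\ln\sum_\omega\pi(\omega)e^{-Q(\omega)}=\min_\sigma\Big\{\Ent(\sigma|\pi)+\sum_\omega\sigma(\omega)Q(\omega)\Big\},
\end{equation}
and that the minimizing probability measure is proportional to $\pi e^{-Q}$.

Let $\pi_j(\omega)$ be the conditional probability that the $j$th coordinate is $1$, given that the preceding ones are $\omega_1,\dots,\omega_{j-1}$. With $D(a,b)=a\ln\frac ab+(1-a)\ln\frac{1-a}{1-b}$ we have the \emph{chain rule}
\begin{equation}\label{chain}
  \Ent(\sigma|\pi)=\sum_\omega\sigma(\omega)\sum_{j=1}^N D\big(\sigma_j(\omega),\pi_j(\omega)\big).
\end{equation}
The function $D\geq0$ is convex in $a$, and it is decreasing in $b\in(0,a]$. Finally, if
\begin{equation}\label{fkg}
  \pi(\omega\vee\omega')\,\pi(\omega\wedge\omega')\geq\pi(\omega)\,\pi(\omega')\quad\text{for all}\quad\omega,\omega'\in\Omega,
\end{equation}
then each $\pi_j(\omega)$ is increasing in $\omega$. This follows from Holley's inequality, see \cite[Sections 2.1, 2.2]{Gr}.

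\section{The metric behind $p_t(x)/p_t(0)$}\label{metric}

In this section $t>0$ is fixed and $e^{-t\psi}\in L^1(\rn)$.

\begin{proposition}\label{prop-four}
The inequality \eqref{four} holds for all $x,y\in\rn$, and $p_t$ is strictly positive.
\end{proposition}

\begin{proof}
The quadratic part of \eqref{LK} obeys the parallelogram law. Together with $\cos(a+b)+\cos(a-b)=2\cos a\cos b$ this gives
\begin{align*}
  R(\xi,\eta)&:=2\psi(\xi)+2\psi(\eta)-\psi(\xi+\eta)-\psi(\xi-\eta)\\
  &\phantom{:}=2\int_{y\neq0}\big(1-\cos(y\cdot\xi)\big)\big(1-\cos(y\cdot\eta)\big)\,\nu(dy).
\end{align*}
Thus $R$ is a positive definite kernel, and so is
$$
  k(\xi,\eta):=e^{-t\psi(\xi+\eta)-t\psi(\xi-\eta)}=e^{-2t\psi(\xi)}\,e^{tR(\xi,\eta)}\,e^{-2t\psi(\eta)}.
$$
The kernel $k$ is continuous, integrable and even in each variable.

Write $p_t(x)p_t(y)$ as a double integral by \eqref{inv}, and substitute $\xi+\eta$ and $\xi-\eta$ for the two variables of integration. With $\kappa=2^n(2\pi)^{-2n}$ and $c_z(\xi)=\cos(z\cdot\xi)$ we get
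$$
  p_t(x)p_t(y)=\kappa\iint k(\xi,\eta)\,e^{-i(x+y)\cdot\xi}\,e^{-i(x-y)\cdot\eta}\,d\xi\,d\eta
  =\kappa\,\langle c_{x+y},c_{x-y}\rangle_k.
$$
In particular, $\kappa\langle c_z,c_z\rangle_k=p_t(z)p_t(0)$. Now \eqref{four} is the Cauchy--Schwarz inequality for the form \eqref{form}.

For $x=y$ it reads $p_t(x)^4\leq p_t(0)^3p_t(2x)$. Since $p_t$ is positive near the origin, it is positive everywhere.
\end{proof}

The next lemma is modelled on the reduction of binary quadratic forms. It needs neither continuity nor homogeneity.

\begin{lemma}\label{descent}
Let $G$ be an abelian group, and let $\ell:G\to[0,\infty)$ satisfy
\begin{equation}\label{par}
  \ell(x+y)^2+\ell(x-y)^2\leq2\ell(x)^2+2\ell(y)^2\quad\text{for all}\quad x,y\in G.
\end{equation}
Then $\ell(x+y)\leq\ell(x)+\ell(y)$ for all $x,y\in G$.
\end{lemma}

\begin{proof}
Otherwise there is some $\epsilon>0$ for which
$$
  S:=\big\{(x,y)\::\:\ell(x+y)\geq\ell(x)+\ell(y)+\epsilon\big\}
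$$
is not empty. Let $m\geq0$ be the infimum of $\ell(x)+\ell(y)$ over $S$, and pick $(x,y)\in S$ with $\ell(x)+\ell(y)<m+\epsilon$. As $S$ is symmetric, we may assume that $a:=\ell(x)\geq\ell(y)=:b$. By \eqref{par},
$$
  0\leq\ell(x-y)^2\leq2a^2+2b^2-(a+b+\epsilon)^2=(a-b)^2-2\epsilon(a+b)-\epsilon^2.
$$
This forces $a-b\geq\epsilon$. Moreover, the right-hand side is at most $(a-b-\epsilon)^2$. Hence $\ell(x-y)\leq a-b-\epsilon$, that is,
$$
  \ell(x-y)+\ell(y)+\epsilon\leq\ell(x)=\ell\big((x-y)+y\big).
$$
So $(x-y,y)\in S$. But $\ell(x-y)+\ell(y)\leq a-\epsilon<m$, which contradicts the definition of $m$.
\end{proof}

\begin{theorem}\label{main}
Let $(X_t)_{t\geq0}$ be a symmetric L\'evy process in $\rn$, $n\geq1$, and let $t>0$ be such that $e^{-t\psi}\in L^1(\rn)$. Then \eqref{delta} defines a translation invariant metric on $\rn$, and
$$
  p_t(x-y)=p_t(0)\,e^{-\delta_t^2(x,y)}\quad\text{for all}\quad x,y\in\rn.
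$$
This metric generates the Euclidean topology, its closed balls are compact, and $\delta_s\leq\delta_t$ for all $s\geq t$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop-four}, the function $\ell(x):=\delta_t(x,0)$ is finite and satisfies \eqref{par}. By Lemma \ref{descent} it is subadditive. It is even and vanishes only at the origin, so $\delta_t(x,y)=\ell(x-y)$ is a metric.

Since $\ell$ is continuous and tends to infinity as $|x|\to\infty$, its sublevel sets are compact and $\inf_{|x|\geq r}\ell(x)>0$ for every $r>0$. This proves the topological assertions.

For the monotonicity we use the argument of \cite{Pr}. Let $\mu$ be the law of $X_{s-t}$. By the symmetry of $\mu$, the inequality between the arithmetic and geometric means, and \eqref{four},
$$
  p_s(x)=\int\frac{p_t(x+y)+p_t(x-y)}2\,\mu(dy)\geq\frac{p_t(x)}{p_t(0)}\int p_t(y)\,\mu(dy)=\frac{p_t(x)}{p_t(0)}\,p_s(0).\qedhere
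$$
\end{proof}

The square root in \eqref{delta} is optimal: for Brownian motion no power $\delta_t^\beta$ with $\beta>1$ is a metric.

The metric also controls the semigroup $T_tu(x)=\int u(z)\,p_t(z-x)\,dz$.

\begin{corollary}\label{harnack}
For all bounded measurable $u\geq0$ and all $x,y\in\rn$,
\begin{align}
  \big(T_tu(x)\big)^2&\leq e^{2\delta_t^2(y,0)}\;T_tu(x+y)\,T_tu(x-y),\label{h1}\\
  \big(T_tu(x)\big)^2&\leq e^{2\delta_t^2(x,y)}\;T_t(u^2)(y).\label{h2}
\end{align}
\end{corollary}

\begin{proof}
Two instances of \eqref{four} are
\begin{align*}
  p_t(z-x)&\leq e^{\delta_t^2(y,0)}\sqrt{p_t(z-x-y)\,p_t(z-x+y)},\\
  p_t(z-x)&\leq e^{\delta_t^2(x,y)}\sqrt{p_t(z-y)\,p_t(z-2x+y)}.
\end{align*}
Multiply by $u(z)$, integrate, and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{remark}
The constant in \eqref{h1} is optimal for every process: take $x=0$ and let $u$ approximate a point mass at the origin. For Brownian motion, \eqref{h2} is the case of exponent $2$ of Wang's dimension-free Harnack inequality \cite{Wa}, with its sharp constant.
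\end{remark}

\section{The volume of the unit ball and $p_t(0)$}\label{diag}

Assume now that $e^{-t\psi}\in L^1(\rn)$ for all $t>0$, and set
$$
  v(r):=\lambda\big(B^{d_\psi}(0,\sqrt r)\big)=\lambda\{\psi<r\},\qquad V(t):=\lambda\big(B^{\delta_t}(0,1)\big).
$$
The implication a)$\Rightarrow$b) below is \cite[Theorem 4.1]{JKLS}, and the equivalence of a)--c) is a Tauberian statement of a familiar kind, cf.\ \cite[Section 2.10]{BGT}. The new assertion is d).

\begin{theorem}\label{thm-diag}
The following are equivalent, with constants that do not depend on $r,t>0$ and $x\in\rn$.
\begin{enumerate}[\quad\upshape a)]
\item $d_\psi$ is volume doubling, i.e.\ $v(4r)\leq Cv(r)$;
\item $p_t(0)\asymp v(1/t)$;
\item $p_t(0)\leq Cp_{2t}(0)$;
\item $p_t(x)\asymp V(t)^{-1}e^{-\delta_t^2(x,0)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $Z(t)=(2\pi)^np_t(0)=\int e^{-t\psi}\,d\xi$. We always have
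\begin{equation}\label{triv}
  e^{-r}\,v(r/t)\leq Z(t)\quad\text{and}\quad e^{-1}p_t(0)V(t)\leq\int p_t(x)\,dx=1.
\end{equation}
From a) we get $Z(t)\leq v(1/t)+\sum_{j\geq0}e^{-4^j}v(4^{j+1}/t)\leq C'v(1/t)$, hence b). From b) and \eqref{triv} we get $v(4/t)\leq e^4Z(t)\leq C'v(1/t)$ and $Z(t)\leq C'v(1/t)\leq C'e^2Z(2t)$, hence a) and c).

Assume c), and choose $K=2^j$ with $Ce^{-K/2}\leq\frac12$. Then
$$
  Z(t)\leq v(K/t)+e^{-K/2}Z(t/2)\leq v(K/t)+\tfrac12Z(t).
$$
Therefore $Z(t)\leq C^jZ(Kt)\leq2C^jv(1/t)$, and b) follows.

By \eqref{triv}, d) is equivalent to $\inf_tp_t(0)V(t)>0$. This implies c), because
$$
  p_{2t}(0)=\int p_t(x)^2\,dx\geq e^{-2}p_t(0)^2V(t).
$$
Conversely, assume c). The function $\ln Z$ is convex, so comparing its slopes on $[t/2,t]$ and $[t,t+s]$ gives $Z(t+s)/Z(t)\geq C^{-2s/t}$. Take $s=2^{-j}t$, where $j\geq1$ depends only on $C$ and is so large that $C^{-2s/t}\geq\frac12$. Then
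$$
  \frac12\leq\frac{p_{t+s}(0)}{p_t(0)}=\Ee\,e^{-\delta_t^2(X_s,0)}\leq\Pp\big(X_s\in B^{\delta_t}(0,1)\big)+\frac1e\leq p_s(0)V(t)+\frac1e.
$$
Since $p_s(0)\leq C^jp_t(0)$, we obtain d).
\end{proof}

\section{Subordinate Cauchy processes and the class $\Nsf$}\label{sub}

Let $\psi(\xi)=f(|\xi|)$, where $f$ is a Bernstein function with $f(0)=0$ and $e^{-t\psi}\in L^1(\rn)$ for all $t>0$. Write $\delta_t^2(x,0)=g_t(|x|^2)$. According to \cite[Theorem 7.1, Remark 7.2]{JKLS}, $g_t$ is a complete Bernstein function if $n=1$ and a Bernstein function if $n\leq3$. The latter rests on Kristiansen's theorem \cite{Kr} on mixtures of gamma distributions. We show that both ranges are exact. The tool is the classical one of locating complex zeros, cf.\ \cite{SH}.

\begin{theorem}\label{thm-sub}
Fix the dimension $n$.
\begin{enumerate}[\quad\upshape a)]
\item $g_t$ is a complete Bernstein function for all $f$ and $t$ if, and only if, $n=1$.
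\item $g_t$ is a Bernstein function for all $f$ and $t$ if, and only if, $n\leq3$.
\item $p_t\in\Nsf$ for all $f$ and $t$ if, and only if, $n\leq3$.
\end{enumerate}
In each case a counterexample is given by $f(s)=s+c(1-e^{-s})$ and $t=1$, with $c$ sufficiently large.
\end{theorem}

\begin{proof}
In view of the results just quoted, only the counterexamples need a proof. Let $n\geq2$ and $r=(n+1)/2$. We have $e^{-f(s)}=e^{-c}\sum_{k\geq1}\frac{c^{k-1}}{(k-1)!}e^{-ks}$, so $p_1$ is a mixture of Cauchy densities. Hence $p_1(x)/p_1(0)=F(|x|^2)/F(0)$, where
$$
  F(u)=(1+u)^{-r}+E(1+u),\qquad E(w)=\sum_{k\geq2}\frac{k\,c^{k-1}}{(k-1)!}\,(k^2-1+w)^{-r}.
$$
With principal branches, $F$ is holomorphic in $\comp\setminus(-\infty,-1]$. Since $k^2-1\geq3$, a termwise estimate gives $|E(w)/E(0)-1|\leq C|w|$ for $|w|\leq1$, where $C$ does not depend on $c$. Let $c\to\infty$. Then $\rho:=E(0)^{-1/r}\to0$, and
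$$
  \rho^rF(-1+\rho\zeta)=\zeta^{-r}+\frac{E(\rho\zeta)}{E(0)}\longrightarrow\zeta^{-r}+1
$$
locally uniformly in $\comp\setminus(-\infty,0]$. As $r>1$, the limit vanishes at the point $e^{i\pi/r}$ of this domain. By Hurwitz's theorem, $F$ has for large $c$ a zero
$$
  u_c=-1+\rho\zeta_c,\quad\text{where}\quad\zeta_c\to e^{i\pi/r}.
$$

If $g_1$ were a complete Bernstein function, the identity $F=F(0)e^{-g_1}$ would extend to $\comp\setminus(-\infty,0]$. This is impossible since $u_c$ is not real, and a) follows.

Now let $n\geq4$, so that $\cos(\pi/r)>0$. The point $z_c=i\sqrt{1-\rho\zeta_c}$ satisfies $z_c^2=u_c$ and, for large $c$,
$$
  \operatorname{Im}z_c=1-\tfrac\rho2\cos\tfrac\pi r+o(\rho)\in(0,1).
$$
Let $Y$ be the first coordinate of a random vector whose density is proportional to $e^{-f(|\xi|)}$. Since $f(s)\geq s$, we have $\Ee e^{a|Y|}<\infty$ for all $a<1$. The identity $\Ee e^{izY}=F(z^2)/F(0)$ holds for real $z$ by \eqref{inv}, and therefore throughout the strip $|\operatorname{Im}z|<1$. In particular, $\Ee e^{iz_cY}=0$.

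If $p_1\in\Nsf$, then $Y$ is infinitely divisible. For such a variable $\Ee e^{izY}$ is given by the L\'evy--Khintchine formula, and so is not zero, whenever $\Ee|e^{izY}|<\infty$; see \cite[Theorem 25.17]{Sato}. Thus $p_1\notin\Nsf$. Consequently, $g_1$ is not a Bernstein function. This proves b) and c).
\end{proof}

\section{Processes of type $G$ and flat tori}\label{tori}

Although $\delta_t$ need not be Hilbertian, a Hilbert space reappears if we allow quotients. Let $\Hh$ be a real Hilbert space and $\Gamma$ a closed additive subgroup. We call the group $\Hh/\Gamma$ with the metric
$$
  \dist(u+\Gamma,w+\Gamma)=\inf_{\gamma\in\Gamma}\|u-w+\gamma\|
$$
a \emph{flat torus}. It need not be compact or finite-dimensional.

\begin{definition}
The process is of \emph{type $G$} if
\begin{equation}\label{typeG}
  \psi(\xi)=\frac12\,\xi\cdot A\xi+\int\big(1-e^{-\xi\cdot q\xi/2}\big)\,\mu(dq),
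\end{equation}
where $\mu$ is a measure on the non-zero positive semidefinite matrices such that $\int(1\wedge\|q\|)\,\mu(dq)<\infty$.
\end{definition}

This is the matrix version of type $G$, cf.\ \cite{BP}. It covers all subordinate Brownian motions, hence the processes of Section \ref{sub}. Taking $q$ of rank one, we see that it also covers the symmetric stable processes with arbitrary spectral measure.

\begin{theorem}\label{thm-tori}
Let the process be of type $G$ and $e^{-t\psi}\in L^1(\rn)$. Then there are a flat torus $\Hh/\Gamma$ and a group homomorphism $J:\rn\to\Hh/\Gamma$ such that
$$
  \delta_t(x,y)=\dist(Jx,Jy)\quad\text{for all}\quad x,y\in\rn.
$$
\end{theorem}

For the proof, call a function $h:\rn\to[0,\infty)$ with $h(0)=0$ \emph{toral} if there is a positive definite kernel $B$ on $\rn$ such that $B(x,x)=h(x)$ and
\begin{equation}\label{toral}
  h\Big(\sum_im_ix_i\Big)\leq\sum_{i,l}m_im_l\,B(x_i,x_l)
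\end{equation}
for all finite families of points $x_i$ and integers $m_i$. It suffices to check \eqref{toral} for distinct $x_i$ and non-zero $m_i$.

\begin{lemma}\label{lem-toral}
If $h$ is toral, then $h(x-y)=\dist^2(Jx,Jy)$ for a homomorphism $J$ into a flat torus. A finite pointwise limit of a sequence of toral functions is toral.
\end{lemma}

\begin{proof}
Write $B(x,y)=\langle v_x,v_y\rangle$ with vectors $v_x$ in a Hilbert space $\Hh$. Let $\Gamma$ be the closure of the group of all integer combinations $\sum m_iv_{x_i}$ with $\sum m_ix_i=0$. Then $Jx:=v_x+\Gamma$ is a homomorphism. By \eqref{toral} we have $\|v_x+\gamma\|^2\geq h(x)$ for all $\gamma\in\Gamma$, with equality for $\gamma=0$. This proves the first claim.

If $h_k\to h$, the corresponding kernels satisfy $|B_k(x,y)|^2\leq h_k(x)h_k(y)$. By Tychonoff's theorem they have a cluster point for pointwise convergence, and this kernel serves for $h$.
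\end{proof}

The next proof uses the standard coupling by which coordinates are revealed one at a time, cf.\ \cite[Chapter 2]{Gr}.

\begin{lemma}\label{lem-bern}
Let $q_0$ be a strictly positive definite matrix and let $q_1,\dots,q_N$ be positive semidefinite. For $\omega\in\Omega=\{0,1\}^N$ put $\Sigma_\omega=q_0+\sum_{j=1}^N\omega_jq_j$. Let $p$ be the mixture of the centred normal densities with covariances $\Sigma_\omega$ under a strictly positive product measure $P$ on $\Omega$. Then $h=\ln(p(0)/p)$ is toral.
\end{lemma}

\begin{proof}
Let $Q_\omega(x)=\frac12\,x\cdot\Sigma_\omega^{-1}x$, and let $\pi$ be the probability measure proportional to $P(\omega)(\det\Sigma_\omega)^{-1/2}$. Then
$$
  h(x)=-\ln\sum_\omega\pi(\omega)\,e^{-Q_\omega(x)}.
$$
For positive semidefinite $U$, the ratio $\det(S+U)/\det S=\det(I+U^{1/2}S^{-1}U^{1/2})$ decreases as the positive definite matrix $S$ increases. Therefore $\pi$ satisfies \eqref{fkg}, and the conditional probabilities $\pi_j(\omega)$ are increasing in $\omega$.

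\emph{The kernel.} Let $\pi^x$ be the probability measure proportional to $\pi(\omega)e^{-Q_\omega(x)}$, and put $H(x)=\Ent(\pi^x|\pi)$. Take independent random variables $U_1,\dots,U_N$, uniform on $[0,1]$. For every $x$ define $W^x\in\Omega$ recursively: $W^x_j=1$ if, and only if, $U_j\leq\pi^x_j(W^x)$. Then $W^x$ has the law $\pi^x$.

With the convention $\omega_0=1$, let
$$
  a(\omega,x)=\big(\omega_j\,q_j^{1/2}\,\Sigma_\omega^{-1}x\big)_{j=0}^N\in(\rn)^{N+1},\qquad a^x=a(W^x,x).
$$
We have $\sum_jq_j^{1/2}a_j(\omega,x)=x$ and $|a(\omega,x)|^2=2Q_\omega(x)$. The kernel
$$
  B(x,x')=\tfrac12\,\Ee\big[a^x\cdot a^{x'}\big]+\mathbf 1_{\{x=x'\}}H(x)
$$
is positive definite, and $B(x,x)=h(x)$ by \eqref{gibbs}.

Fix distinct points $x_i$ and non-zero integers $m_i$, and put $y=\sum m_ix_i$. We construct a competitor in \eqref{gibbs} for $h(y)$. Define $W\in\Omega$ recursively: $W_j=1$ if, and only if, $U_j\leq R_j$, where
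$$
  R_j=\max\Big\{\pi_j(W),\ \max_i\pi^{x_i}_j(W^{x_i})\Big\}.
$$
Note that $R_j$ is a function of $U_1,\dots,U_{j-1}$, and that $W\geq W^{x_i}$ for all $i$. Denote the law of $W$ by $\sigma$.

\emph{The entropy.} We have $\sigma_j(W)=\Ee[R_j\,|\,W_1,\dots,W_{j-1}]$. By \eqref{chain} and Jensen's inequality,
$$
  \Ent(\sigma|\pi)\leq\Ee\sum_jD\big(R_j,\pi_j(W)\big).
$$
If $R_j=\pi_j(W)$, the $j$th term vanishes. Otherwise there is an index $i$ with
$$
  R_j=\pi_j^{x_i}(W^{x_i})>\pi_j(W)\geq\pi_j(W^{x_i}),
$$
and the $j$th term is at most $D\big(\pi_j^{x_i}(W^{x_i}),\pi_j(W^{x_i})\big)$. Using \eqref{chain} again, and $m_i^2\geq1$, we find
\begin{equation}\label{ent}
  \Ent(\sigma|\pi)\leq\sum_iH(x_i)\leq\sum_im_i^2H(x_i).
\end{equation}

\emph{The energy.} The vector $b=\sum_im_ia^{x_i}$ satisfies $\sum_jq_j^{1/2}b_j=y$, and $b_j=0$ whenever $W_j=0$. Hence
$$
  2Q_W(y)=y\cdot\Sigma_W^{-1}y=b\cdot a(W,y)\leq|b|\sqrt{2Q_W(y)},
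$$
that is, $Q_W(y)\leq\frac12|b|^2$. Together with \eqref{gibbs} and \eqref{ent} this yields
$$
  h(y)\leq\Ent(\sigma|\pi)+\Ee\,Q_W(y)\leq\sum_im_i^2H(x_i)+\tfrac12\,\Ee|b|^2=\sum_{i,l}m_im_l\,B(x_i,x_l).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tori}]
We may take $t=1$. By Lemma \ref{lem-toral} it is enough to show that $\delta_1^2(\cdot,0)$ is toral, and we may pass to pointwise limits of densities. The limits which occur are strictly positive by Proposition \ref{prop-four}.

Replacing $A$ by $A+\epsilon I$ and letting $\epsilon\to0$, we can assume that $A$ is strictly positive definite; the densities converge by dominated convergence in \eqref{inv}. In the following two approximations, $e^{-\xi\cdot A\xi/2}$ is an integrable majorant.

The integral in \eqref{typeG} is a pointwise limit of such integrals with compactly supported finite $\mu$, and these are pointwise limits of finite sums. So we can assume that $\mu$ has finite support. For each atom $q$, of mass $c$,
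$$
  \exp\big(-c\,(1-e^{-\xi\cdot q\xi/2})\big)=\lim_{k\to\infty}\Big(1-\frac ck+\frac ck\,e^{-\xi\cdot q\xi/2}\Big)^k.
$$
Thus $p_1$ is a pointwise limit of mixtures as in Lemma \ref{lem-bern}, with $q_0=A$.
\end{proof}

Theorem \ref{thm-tori} contains a whole family of inequalities. If $M_1,\dots,M_k$ are square integrable, integer-valued random variables with $\Ee M_iM_l=0$ for $i\neq l$, then \eqref{toral} gives
\begin{equation}\label{orth}
  \Ee\,\delta_t^2\Big(\sum_iM_ix_i,\,0\Big)\leq\sum_i\Ee\big[M_i^2\big]\,\delta_t^2(x_i,0).
\end{equation}
The choice $(M_1,M_2)=(1,\pm1)$, with a fair sign, is \eqref{four}, which holds without any assumption of type $G$. We have not been able to decide whether the same is true of the rest.

\begin{problem}
Do \eqref{orth} and the conclusion of Theorem \ref{thm-tori} hold for every symmetric L\'evy process with $e^{-t\psi}\in L^1(\rn)$?
\end{problem}

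\begin{thebibliography}{99}

\bibitem{BP} O.E.\ Barndorff-Nielsen, V.\ P\'erez-Abreu: Extensions of type $G$ and marginal infinite divisibility. \emph{Theory Probab.\ Appl.} \textbf{47} (2003), 202--218.

\bibitem{BGT} N.H.\ Bingham, C.M.\ Goldie, J.L.\ Teugels: \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{BJ} L.J.\ Bray, N.\ Jacob: Some considerations on the structure of transition densities of symmetric L\'evy processes. \emph{Commun.\ Stoch.\ Anal.} \textbf{10} (2016), 405--420.

\bibitem{EJ} K.P.\ Evans, N.\ Jacob: On adjoint additive processes. arXiv:1901.03529.

\bibitem{Gi} J.\ Ginibre: General formulation of Griffiths' inequalities. \emph{Comm.\ Math.\ Phys.} \textbf{16} (1970), 310--328.

\bibitem{Gr} G.\ Grimmett: \emph{The Random-Cluster Model}. Springer, 2006.

\bibitem{JKLS} N.\ Jacob, V.\ Knopova, S.\ Landwehr, R.L.\ Schilling: A geometric interpretation of the transition density of a symmetric L\'evy process. \emph{Sci.\ China Math.} \textbf{55} (2012), 1099--1126. arXiv:1105.5016.

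\bibitem{Kr} G.K.\ Kristiansen: A proof of Steutel's conjecture. \emph{Ann.\ Probab.} \textbf{22} (1994), 442--452.

\bibitem{Pr} T.M.\ Price: An inequality for the heat kernel on an Abelian Cayley graph. \emph{Electron.\ Commun.\ Probab.} \textbf{22} (2017), 1--8.

\bibitem{RS} O.\ Regev, N.\ Stephens-Davidowitz: An inequality for Gaussians on lattices. \emph{SIAM J.\ Discrete Math.} \textbf{31} (2017), 749--757.

\bibitem{Sato} K.\ Sato: \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\bibitem{SSV} R.L.\ Schilling, R.\ Song, Z.\ Vondra\v cek: \emph{Bernstein Functions: Theory and Applications}. De Gruyter, 2010.

\bibitem{SH} F.W.\ Steutel, K.\ van Harn: \emph{Infinite Divisibility of Probability Distributions on the Real Line}. Marcel Dekker, 2004.

\bibitem{Wa} F.-Y.\ Wang: Logarithmic Sobolev inequalities on noncompact Riemannian manifolds. \emph{Probab.\ Theory Related Fields} \textbf{109} (1997), 417--424.

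\end{thebibliography}

\end{document}
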